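# Sharp $L^1$-Poincaré inequalities for differential forms on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi, Franchi and Pansu proved that closed $L^1$ Rumin forms on a Heisenberg group, below the top degree, have primitives in the critical Lebesgue space $L^q$. We improve this in three ways. We replace $L^q$ by the Lorentz space $L^{q,1}$, which is optimal. We extend the theorem to all Carnot groups, using graded norms when several weights occur. We also prove it on Korányi balls with no loss of domain.

## 1. Introduction

### 1.1. Known results

Let $(E_0^\bullet,d_c)$ be Rumin's complex on $\mathbb H^n$, let $Q=2n+2$, and let $1\le h\le 2n$. Put $q=Q/(Q-1)$ if $h\ne n+1$, and $q=Q/(Q-2)$ if $h=n+1$. Baldi, Franchi and Pansu [BFP1] proved that every closed $L^1$ Rumin $h$-form $\omega$ with vanishing averages has a primitive $\phi$ with
$$\|\phi\|_{L^q}\le C\|\omega\|_{L^1}.$$
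They also proved the Euclidean analogue. The best related results known to me are the following.

- Pansu and Tripaldi [PT] showed that the averages vanish automatically.
- In $\mathbb R^N$, the target was improved to $L^{N/(N-1),1}$ by Hernandez–Spector [HS], Hernandez–Raiţă–Spector [HRS] and Stolyarov [S1]. Stolyarov [S2] has extended his theorem to anisotropic dilations of $\mathbb R^N$.
- On stratified groups, Chanillo–Van Schaftingen [CVS] and Van Schaftingen–Yung [VSY] proved limiting estimates in Lebesgue norms. The latter also proved Hardy inequalities.
- Pansu and Rumin [PR] treated general Carnot groups for data in $L^p$, $p>1$. For $p=1$, Baldi and Rosa [BR] recently treated the Cartan group, with Lebesgue targets. They describe the general Carnot case as open, and suggest that it should involve graded norms.
- The local inequalities of [BFP1, BFP2] on $\mathbb H^n$ lose domain: a form on $B(\lambda R)$, with $\lambda>1$, gets a primitive on $B(R)$.

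### 1.2. New results

A form has *finite mass* if its coefficients are finite measures. We write $\|\omega\|_1$ for its total variation. Closedness and primitives are understood in the sense of distributions. The Lorentz norm is $\|u\|_{q,1}=\int_0^\infty|\{|u|>\lambda\}|^{1/q}d\lambda$.

**Theorem A.** *Let $h,q$ be as above, and let $\Omega$ be $\mathbb H^n$ or a Korányi ball. Every closed Rumin $h$-form $\omega$ of finite mass on $\Omega$ has a primitive $\phi$ on $\Omega$ with*
$$\|\phi\|_{L^{q,1}(\Omega)}\le C(n)\,|\omega|(\Omega).$$
*If $\omega$ has compact support in $\Omega$, then $\phi$ can be chosen with compact support in $\Omega$. For $\Omega=\mathbb H^n$, the space $L^{q,1}$ is the smallest rearrangement-invariant Banach function space for which such an inequality holds.*

Now let $G$ be any Carnot group, of dimension $N$ and homogeneous dimension $Q$. A Rumin $h$-form splits into components $\omega_b$ whose weights $b$ range over a finite set $W_h$. Fix $1\le h\le N-1$ and put
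$$m_0=\min W_h,\qquad m=\max W_h,\qquad \sigma_-=m_0-\max W_{h-1},\qquad \sigma_+=m-\min W_{h-1}.$$
Write $q(\sigma)=Q/(Q-\sigma)$, and let $\nabla$ be the horizontal gradient. Define the *graded mass*
$$\|\omega\|_{\rm gr}=\sum_{b\in W_h}\|\nabla^{m-b}\omega_b\|_1\in[0,\infty].$$
It is homogeneous under dilations, and it equals $\|\omega\|_1$ when $W_h$ has one element.

**Theorem B.** *There is a linear operator $K$ such that $d_cK\omega=\omega$ for every closed Rumin $h$-form $\omega$ of finite mass on $G$, with the following bounds.*

*(a) For $a\in W_{h-1}$ and $0\le j<m-a$ (the value $j=0$ is always allowed),*
$$\|\nabla^j(K\omega)_a\|_{q(m-a-j),1}\le C\|\omega\|_{\rm gr}.$$

*(b) If $\sigma_-\ge1$, then $\|K\omega\|_{L^{q(\sigma_-),1}+L^{q(\sigma_+),1}}\le C\|\omega\|_1$.*

*Moreover:*

*(c) Every closed de Rham $h$-form whose left-invariant derivatives of all orders $\ge0$ lie in $L^1$ has a primitive whose left-invariant derivatives of all orders $\ge0$ lie in $L^{q(\sigma_+),1}$.*

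Part (c) is the endpoint $p=1$ of the vanishing theorem of [PR], stated for smooth forms. The condition $\sigma_-\ge1$ holds in all degrees on the Heisenberg, Engel and Cartan groups, and in degrees $1$, $2$ and $N-1$ on every Carnot group. When it fails, (a) and (c) still hold, but I do not claim a function-valued primitive controlled by $\|\omega\|_1$ alone.

**Theorem C.** *Assume $\sigma_-\ge 1$. Let $U\subset\Omega$ be open sets of one of the following two kinds.*

1. *$G$ has step at most $2$, and $U=\Omega$ is bounded, has $C^2$ boundary, and is convex in exponential coordinates.*
2. *$G$ is arbitrary, $\Omega$ is contractible, and $U\Subset\Omega$.*

*Then every closed Rumin $h$-form $\omega$ of finite mass on $\Omega$ has a primitive $\phi$ on $U$ with $\|\phi\|_{q(\sigma_-),1}\le C\|\omega\|_1$. If $\omega$ has compact support in $U$, it has a primitive on $G$ with compact support in $\Omega$ and the same bound. Both primitives also satisfy $\|\phi\|_{pQ/(Q-p\sigma_-)}\le C_p\|\omega\|_p$ for $1<p<Q/\sigma_-$.*

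The abelian case of Theorem B is known, as recalled above. The case $h=1$ concerns functions and is classical.

### 1.3. Method

The main tool is Theorem D in §3, an inequality for arbitrary vector measures. Its proof telescopes the $L^1$ norms of successive smoothings, an idea from [ASW] and [S1]. The proofs in [S1, S2] use a monotonicity formula for the Euclidean heat flow, and the fact that smoothing preserves the constraint. On a noncommutative group the relevant smoothing does not preserve closedness. We control the resulting error directly, and replace the monotonicity formula by an average over many scales.

The test forms in §4 adapt a device from [BVS]. The primitives come from de Rham's regularization by averaged translations. On domains we use an averaged homotopy and its transpose, in the spirit of [IL, CM].

## 2. Preliminaries

We identify $G$ with its Lie algebra $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2\oplus\cdots$. The identity is $e$ and the dilations are $\delta_t$. Distances, Lipschitz constants and open balls $B(x,r)$ refer to the Carnot–Carathéodory metric. Haar measure is bi-invariant, and is normalized by $|B(x,r)|=r^Q$.

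For a word $I$, let $X_I$ be the corresponding product of left-invariant fields from a basis of $\mathfrak g_1$. Thus $\nabla^ju=(X_Iu)_{|I|=j}$. Degrees of polynomials are homogeneous degrees. For a function $\psi$ on $G$, put
$$\psi^{x,t}(y)=\psi(\delta_{1/t}(x^{-1}y)).$$

### 2.1. Rumin's complex

We use the following standard facts [R, BFTT].

**(R1)** Rumin $h$-forms take values in a nonzero subspace $E_0^h=\bigoplus_{b\in W_h}E_0^{h,b}$ of $\Lambda^h\mathfrak g^*$, where $\delta_t^*=t^b$ on $E_0^{h,b}$. The wedge product pairs $E_0^{h,b}$ and $E_0^{N-h,Q-b}$ perfectly. We have $E_0^1=\mathfrak g_1^*$, and $d_c=\nabla$ on functions.

**(R2)** The differential operator $d_c$ is left-invariant, commutes with dilations, and strictly increases weight. In particular, it kills left-invariant Rumin forms. Also $\int d_c\alpha\wedge\beta=\pm\int\alpha\wedge d_c\beta$ for compactly supported $\beta$.

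**(R3)** There are left-invariant differential operators $\iota$ (from Rumin to de Rham forms), $\pi$ (in the other direction) and $H$, all commuting with dilations, such that
$$d\iota=\iota d_c,\qquad \pi d=d_c\pi,\qquad \pi\iota=1,\qquad 1-\iota\pi=dH+Hd.$$
In Rumin's notation, $\iota=\Pi_E$ and $\pi=\Pi_{E_0}\Pi_E$.

By (R2), (R3) and the Poincaré lemma, every left-invariant Rumin form of positive degree is exact. Hence $\min W_h$ is strictly increasing in $h$. By duality, so is $\max W_h$. For $1\le h\le N-1$ and $a\in W_{h-1}$, it follows that $1\le m-a\le\sigma_+<Q$.

### 2.2. The size of a measure at scale $t$

Let $\mu$ be a finite measure with values in a finite-dimensional Euclidean space $V$. Define
$$M_t\mu(x)=\sup\Big\{\Big|\int\psi^{x,t}d\mu\Big| : \psi:G\to[-1,1],\ \operatorname{Lip}\psi\le1,\ \psi=0\text{ outside }B(e,1)\Big\}.$$
This is lower semicontinuous in $(x,t)$. For an exponent $1<p<\infty$, write $[u]_t=t^{-Q/p}\|u\|_{L^p}$. Minkowski's inequality gives
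$$[M_t\mu]_t\le\big[\,|\mu|(B(\cdot,t))\,\big]_t\le\|\mu\|_1.\tag{2.1}$$
A family of functions $(u_t)_{t\in\mathcal I}$, indexed by an interval $\mathcal I\subset(0,\infty)$, is *controlled by $A$* if
$$\int_{\mathcal I}[u_t]_t\,\frac{dt}t\le C_pA\qquad\text{for every }1<p<\infty.$$

**Lemma 1.** *If $(u_t)$ is controlled by $A$ and $0<\sigma<Q$, then*
$$\int_{\mathcal I}t^{\sigma-Q}\|u_t\|_{q(\sigma),1}\frac{dt}t\le CA.$$

*Proof.* Let $q=q(\sigma)$ and $1<p_0<q<p_1<\infty$. On any measure space, Chebyshev's inequality gives $\|u\|_{q,1}\le C(\|u\|_{p_0}+\|u\|_{p_1})$, with $C$ depending only on the exponents. Apply this to the measure $t^{-Q}dx$, and note that $t^{-Q/q}=t^{\sigma-Q}$. ∎

**Lemma 2.** *(i) Given a nonempty open set $O$, every linear functional on the polynomials of degree $\le L$ is integration against some function in $C_c^\infty(O)$.*

*(ii) Let $\psi\in C_c^\infty(G)$ be orthogonal to the polynomials of degree $<j$. If $\mu$ and $\nabla^j\mu$ are finite measures, then*
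$$\Big|\int\psi^{x,t}d\mu\Big|\le Ct^jM_{Ct}(\nabla^j\mu)(x).$$

*Proof.* (i) This is linear algebra, since a polynomial orthogonal to $C_c^\infty(O)$ is zero.

(ii) By integration by parts, it suffices to write $\psi=\sum_{|I|=j}X_I\psi_I$ with $\psi_I\in C_c^\infty$.

A test function of integral zero is the divergence of a test vector field. Expand this field in a left-invariant frame, and express the frame through brackets of horizontal fields. This writes the function as $\sum X_i\psi_i$ with $X_i$ horizontal.

Fix a test function $\varphi$ of integral $1$. Iterating the preceding observation gives
$$\psi=D\varphi+\sum_{|I|=j}X_I\psi_I,$$
where $D=\sum_{i<j}D_i$ and $D_i$ is left-invariant and homogeneous of degree $i$. Suppose $D\neq0$, and let $D_i$ be its lowest nonzero part. There is a homogeneous polynomial $P$ of degree $i$ with $D_i^*P=1$. Then $\int P\psi=1$, a contradiction. ∎

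## 3. The main estimate

**Theorem D.** *Let $1<p<\infty$. Let $\Psi:G\to\operatorname{End}V$ be Lipschitz, vanish outside $B(e,1)$, and satisfy $\Psi(e)=\mathrm{Id}$. Put $T_t\mu(x)=\int\Psi^{x,t}d\mu$. There is $C=C(G,p,\Psi)$ such that, for every finite $V$-valued measure $\mu$ and every interval $\mathcal I\subset(0,\infty)$,*
$$\int_{\mathcal I}[M_t\mu]_t\frac{dt}t\le C\|\mu\|_1+C\int_{\mathcal I}[T_t\mu]_t\frac{dt}t.$$

*Proof.* Put $r_k=4^k$ and $\tau_k=[T_{r_k}\mu]_{r_k}$. It suffices to prove that, for all integers $k_1\le k_2$,
$$\sum_{k=k_1}^{k_2}[M_{r_k}\mu]_{r_k}\le C\|\mu\|_1+C\sum_{k=k_1}^{k_2}\tau_k.\tag{3.1}$$
Indeed, dilating $\mu$ gives the same inequality for the radii $s4^k$. We then sum over the $k$ with $s4^k\in\mathcal I$, and integrate over $1\le s<4$ against $ds/s$.

**Step 1. Successive smoothings.** The convolution of two measures is the image of their product under $(y,g)\mapsto yg$. For $k\ge k_1$, let $\rho_k$ be the uniform probability measure on $B(e,3r_k)$. For $k<k_1$, let it be the Dirac mass at $e$. Put $\mu_k=\mu$ for $k<k_1$, and $\mu_k=\mu_{k-1}*\rho_k$ in general.

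Let $k\ge k_1$ and $j<k$. The probability measure $\rho_{j,k}=\rho_{j+1}*\cdots*\rho_k$ is carried by $B(e,4r_k)$. Its density equals $(3r_k)^{-Q}$ on $B(e,2r_k)$, because the product of the factors before $\rho_k$ is carried by $B(e,r_k)$. The measure
$$D_{j,k}=|\mu_j|*\rho_{j,k}-|\mu_k|$$
is nonnegative, and its mass is $\|\mu_j\|_1-\|\mu_k\|_1$. Put $D_{k,k}=0$ and $\eta_k=\sum_{j\le k}4^{j-k}\|D_{j,k}\|_1$. Telescoping gives
$$\sum_{k\ge k_1}\eta_k\le\sum_{i\ge1}i4^{-i}\|\mu\|_1\le\|\mu\|_1.\tag{3.2}$$

For a positive measure $\nu$, let $n_k(\nu)=[\nu(B(\cdot,r_k))]_{r_k}$. This is subadditive in $\nu$ and at most $\|\nu\|_1$. Cover $B(e,5)$ by finitely many unit balls and use the right invariance of Haar measure. This gives
$$[\nu(B(\cdot,5r_k))]_{r_k}\le Cn_k(\nu).\tag{3.3}$$
Define
$$P_k=n_k(|\mu_k|)\le\|\mu\|_1,\qquad \nu_l=\sum_{j\le l}4^{j-l}|\mu_j|\ge|\mu_l|.$$
We have $|\mu_j|(B(x,r_k))\le(|\mu_j|*\rho_{j,k})(B(x,5r_k))$. So (3.3) gives $n_k(|\mu_j|)\le C(P_k+\|D_{j,k}\|_1)$. Summing over $j\le l$,
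$$n_k(\nu_l)\le C(P_k+4^{k-l}\eta_k)\qquad(l\le k).\tag{3.4}$$

**Step 2. The smoothing error.** Let $\psi$ be Lipschitz, scalar or $\operatorname{End}V$-valued, and zero outside $B(x,r)$. Then
$$\begin{aligned}\Big|\int\psi\,d(\mu-\mu_l)\Big|&\le\sum_{j<l}\iint|\psi(y)-\psi(yg)|\,d|\mu_j|(y)\,d\rho_{j+1}(g)\\&\le12\,r_l\operatorname{Lip}(\psi)\,\nu_l(B(x,r+3r_l)).\end{aligned}\tag{3.5}$$
In particular, $M_{r_k}\mu(x)\le13\,\nu_k(B(x,4r_k))$. By (3.3) and (3.4),
$$[M_{r_k}\mu]_{r_k}\le C(P_k+\eta_k).\tag{3.6}$$

**Step 3. A gain over $J$ scales.** Let $J\ge1$ be an integer, let $k_1+J\le k\le k_2$, and put $l=k-J$. We claim that
$$P_l\le CJ^{-1+1/p}P_k+C_J\Big(\eta_k+\sum_{i=l+1}^k\tau_i\Big),\tag{3.7}$$
where $C$ does not depend on $J$. For $x\in G$, put
$$\theta_x=\frac1J\sum_{i=l+1}^k\mathbf 1_{B(x,r_i)},\qquad \Theta_x=\frac1J\sum_{i=l+1}^k\Psi^{x,r_i}.$$
For $y\in B(x,r)$ we have $|\Psi^{x,r}(y)-\mathrm{Id}|\le C\operatorname{dist}(x,y)/r$. Summing geometric series gives
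$$|\Theta_x-\theta_x\mathrm{Id}|\le\frac CJ\mathbf 1_{B(x,r_k)},\qquad\operatorname{Lip}\Theta_x\le\frac C{Jr_l}.$$
Applying (3.5) to $\Theta_x$, we obtain
$$\Big|\int\theta_x\,d\mu_l\Big|\le\frac CJ\nu_l(B(x,2r_k))+\sum_{i=l+1}^k|T_{r_i}\mu(x)|.\tag{3.8}$$

For bounded $f\ge0$, let $\Delta(f)=\int f\,d|\mu_l|-|\int f\,d\mu_l|$. This functional is nonnegative and superadditive, hence monotone. If $z\in B(x,r_k)$, then
$$\theta_x(y)\le(3r_k)^Q\rho_{l,k}(y^{-1}z)\qquad\text{for all }y,$$
where $\rho_{l,k}$ now denotes the density. The value of $\Delta$ on $y\mapsto\rho_{l,k}(y^{-1}z)$ is the density of $D_{l,k}$ at $z$. Averaging over $z\in B(x,r_k)$ therefore gives
$$\Delta(\theta_x)\le3^QD_{l,k}(B(x,r_k)).\tag{3.9}$$

Let $u(x)=|\mu_l|(B(x,r_l))$, so that $P_l=[u]_{r_l}$. Since $\theta_x=1$ on $B(x,r_l)$, adding (3.8) and (3.9) yields $u\le v+w$, where
$$v(x)=\frac CJ\nu_l(B(x,2r_k)),\qquad w(x)=3^QD_{l,k}(B(x,r_k))+\sum_{i=l+1}^k|T_{r_i}\mu(x)|.$$
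Hence $u\le\min(u,v)+w$. By (2.1), $[w]_{r_l}\le C_J(\eta_k+\sum_i\tau_i)$. For the other term, two applications of Fubini's theorem give
$$\begin{aligned}[\min(u,v)]_{r_l}^p&\le r_l^{-Q}\int u\,v^{p-1}dx\\&\le(C/J)^{p-1}\int\nu_l(B(y,3r_k))^{p-1}\,d|\mu_l|(y)\\&\le(C/J)^{p-1}\,r_k^{-Q}\int\nu_l(B(z,4r_k))^{p-1}\,|\mu_l|(B(z,r_k))\,dz.\end{aligned}$$
By (3.3), this is at most $CJ^{1-p}n_k(\nu_l)^p$. Now (3.4) proves (3.7).

**Step 4. Summation.** Fix $J$ with $CJ^{-1+1/p}\le\frac12$. Sum (3.7) over $k$, and bound each of the at most $J$ remaining terms $P_l$ by $\|\mu\|_1$. Using (3.2), we get
$$\sum_{k=k_1}^{k_2}P_k\le\frac12\sum_{k=k_1}^{k_2}P_k+C\|\mu\|_1+C\sum_{k=k_1}^{k_2}\tau_k.$$
The sums are finite, so the first term on the right can be absorbed. With (3.6) and (3.2), this proves (3.1). ∎

Theorem D also gives an analogue of Stolyarov's theorem [S1] on Carnot groups. It covers homogeneous left-invariant differential constraints, and is not needed below.

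**Corollary 3.** *Let $\mathcal W$ be a closed subspace of $\mathcal D'(G;V)$ that is invariant under left translations and dilations and contains no nonzero Dirac mass. Let $k$ be smooth away from $e$ and homogeneous of degree $\sigma-Q$, with $0<\sigma<Q$. Then $\|\mu*k\|_{q(\sigma),1}\le C\|\mu\|_1$ for all finite measures $\mu\in\mathcal W$.*

*Proof.* By the Hahn–Banach theorem, the values at $e$ of the test functions annihilating $\mathcal W$ fill $V^*$. After a dilation, such functions form the rows of a matrix $\Psi$ as in Theorem D, with $T_t\mu=0$.

Choose $\chi\in C_c^\infty(B(e,1)\setminus\{e\})$ with $\int_0^\infty\chi(\delta_tg)\,dt/t=1$ for $g\ne e$. Put $\psi(g)=\chi(g)k(g^{-1})$. Then $k(y^{-1}x)=\int_0^\infty t^{\sigma-Q}\psi^{x,t}(y)\,dt/t$. Hence $|\mu*k|\le C\int_0^\infty t^{\sigma-Q}M_t\mu\,dt/t$ almost everywhere. Apply Theorem D and Lemma 1. ∎

## 4. Closed forms

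**Proposition 4.** *Let $1\le h\le N-1$. Let $\omega$ be a closed Rumin $h$-form of finite mass on an open set $\Omega$, extended by zero. Put $\Omega_t=\{y:B(y,2t)\subset\Omega\}$.*

*(i) The family $\mathbf 1_{\Omega_t}\sum_bt^{b-m_0}M_t\omega_b$, $0<t\le1$, is controlled by $\|\omega\|_1$.*

*(ii) If $\Omega=G$, the family $\sum_bt^{b-m}M_t\omega_b$, $t\ge1$, is controlled by $\|\omega\|_1$.*

*(iii) If $\Omega=G$ and $\|\omega\|_{\rm gr}<\infty$, the family $\sum_bM_t(\nabla^{m-b}\omega_b)$, $t>0$, is controlled by $\|\omega\|_{\rm gr}$.*

When $\Omega=G$, a change of variable and (2.1) allow us to replace $M_t$ by $M_{Ct}$ in these statements.

*Proof.* **Test forms.** Let $\xi\in E_0^{N-h}$, viewed as a left-invariant form. Since $N-h\ge1$, we have $\xi=d_c\beta$ with $\beta$ smooth. Cut off $\beta$, and correct it away from $e$ using Lemma 2(i). We obtain $\beta'\in C_c^\infty(B(e,1))$ that equals $\beta$ near $e$ and whose coefficients are orthogonal to the polynomials of degree $\le Q$.

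The form $d_c\beta'$ has the same orthogonality property, and it equals $\xi$ at $e$. If $B(x,t)\subset\Omega$, then $\omega$ annihilates the pullback of $d_c\beta'$ by $y\mapsto\delta_{1/t}(x^{-1}y)$. This pullback multiplies the component of weight $Q-b$ by $t^{b-Q}$.

Fix $c\in W_h$, and let $\xi$ run through a basis of $E_0^{N-h,Q-c}$. By (R1), we obtain functions $\Psi_{cb}\in C_c^\infty(B(e,1);\operatorname{Hom}(E_0^{h,b},E_0^{h,c}))$ that are orthogonal to the polynomials of degree $\le Q$, with $\Psi_{cc}(e)=\mathrm{Id}$ and
$$\int\Psi_{cc}^{x,t}d\omega_c=-\sum_{b\ne c}t^{b-c}\int\Psi_{cb}^{x,t}d\omega_b\qquad\text{whenever }B(x,t)\subset\Omega.\tag{4.1}$$

**Proof of (ii).** The terms with $b<m$ are handled by (2.1). For $c=m$ and $t\ge1$, the right side of (4.1) is at most $Ct^{-1}|\omega|(B(x,t))$ in norm. So Theorem D on $[1,\infty)$, together with (2.1), handles $b=m$.

**Proof of (i).** Similarly, only $b=m_0$ needs attention. For $c=m_0$ and $t\le1$, the right side of (4.1) is at most $Ct|\omega|(B(x,t))$ in norm. If $\Omega=G$, Theorem D on $(0,1]$ finishes the proof.

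Otherwise, let $\lambda(y)=\operatorname{dist}(y,G\setminus\Omega)$. Fix a Lipschitz function $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $[\frac12,4]$ and to $0$ outside $[\frac14,8]$. For $j\in\mathbb Z$, put
$$\zeta_j=\zeta(2^{-j}\lambda),\qquad\Lambda_j=\{2^{j-3}\le\lambda\le2^{j+4}\},\qquad t_j=\min(1,2^{j-4}).$$
If $t\le t_j$ and $B(x,t)$ meets $\{\zeta_j\ne0\}$, then $B(x,t)\subset\Lambda_j\subset\Omega$. Write $\zeta_j=\zeta_j(x)+(\zeta_j-\zeta_j(x))$ and use (4.1) on the first term. For all $x$ and all $t\le t_j$, we get
$$\Big|\int\Psi_{m_0m_0}^{x,t}\,\zeta_j\,d\omega_{m_0}\Big|\le C\frac t{t_j}\,|\omega|(B(x,t)\cap\Lambda_j).$$
Apply Theorem D on $(0,t_j]$, and use (2.1) for $t_j<t\le\min(1,2^j)$. This gives
$$\int_0^{\min(1,2^j)}[M_t(\zeta_j\omega_{m_0})]_t\frac{dt}t\le C|\omega|(\Lambda_j).\tag{4.2}$$
If $y\in\Omega_t$ and $2^j\le\lambda(y)<2^{j+1}$, then $t<2^j$ and $\zeta_j=1$ on $B(y,t)$. Hence
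$$\mathbf 1_{\Omega_t}M_t\omega_{m_0}\le\sum_{j:\,2^j>t}M_t(\zeta_j\omega_{m_0}).$$
The sets $\Lambda_j$ have bounded overlap, so summing (4.2) proves (i).

**Proof of (iii).** In degree $1$, parts (i) and (ii) show that $(M_t\nabla u)_{t>0}$ is controlled by $\|\nabla u\|_1$, for any distribution $u$ whose gradient has finite mass. Applied to the components of $\nabla^{m-b-1}\omega_b$, this handles all $b<m$.

For $c=m$, Lemma 2(ii) bounds the right side of (4.1) by $C\sum_{b<m}M_{Ct}(\nabla^{m-b}\omega_b)(x)$. We have just controlled this family. Theorem D on $(0,\infty)$ now handles $b=m$. ∎

## 5. Global primitives

### 5.1. Extending forms to a half-space

Let $S=G\times(0,\infty)$, and identify $s=(x,t)$ with the map $g\mapsto x\,\delta_tg$. Under composition, $S$ is a Lie group with identity $o=(e,1)$. Denote its left translations by $L_s$. For a smooth form or function $\Xi$ on $S$, let $|\Xi|_j(s)$ be the norm of the $j$-jet of $L_s^*\Xi$ at $o$, for some fixed norm on jets.

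Write $\Xi=\alpha_t+\frac{dt}t\wedge\beta_t$, where $\alpha_t,\beta_t$ are forms on $G$. Put $\mathsf R_t\Xi=\pi\alpha_t$ and $\mathsf A_t\Xi=\pi\beta_t$. The $dt/t$ component of $d\Xi$ is $t\partial_t\alpha_t-d\beta_t$. Therefore
$$t\partial_t\mathsf R_t\Xi=d_c\mathsf A_t\Xi+\mathsf A_td\Xi.\tag{5.1}$$
Since $\pi$ commutes with left translations and dilations, $\mathsf A_1L_s^*\Xi=s^*\mathsf A_t\Xi$ for $s=(x,t)$. Let $j_0$ be the order of $\pi$. Differentiating at $e$ gives
$$|X_I(\mathsf A_t\Xi)_a(x)|\le C_I\,t^{-a-|I|}\,|\Xi|_{|I|+j_0}(x,t).\tag{5.2}$$
The same bound holds for $\mathsf R_t$.

Fix $0<\varepsilon\le1$. By Lemma 2(i), choose $\varphi\in C_c^\infty(B(e,\varepsilon))$ with $\int\varphi P=P(e)$ for all polynomials of degree $\le L$. The integer $L=L(G)$ is specified below. Let $\mathrm{ev}_g:S\to G$ be the map $s\mapsto s(g)$. For a smooth Rumin form $\omega$ of any degree, define
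$$\mathcal E\omega=\int\varphi(g)\,\mathrm{ev}_g^*(\iota\omega)\,dg.$$
Then $d\mathcal E=\mathcal Ed_c$ and $L_s^*\mathcal E=\mathcal Es^*$.

Substitute $y=s(g)$ and integrate by parts. This shows that $\mathcal E$ has a smooth kernel in $(s,y)$, supported where $y\in s(\operatorname{supp}\varphi)$. So $\mathcal E$ extends to distributions, with the same identities, and $\mathcal E\omega$ is always smooth.

The jets of $\mathcal E\omega$ at $o$ are integrals of $\omega$ against fixed functions in $C_c^\infty(B(e,\varepsilon))$. Applying this to $s^*\omega$ gives, for $\omega$ of finite mass,
$$|\mathcal E\omega|_j(x,t)\le C_j\sum_bt^{b-Q}M_{\varepsilon t}\omega_b(x).\tag{5.3}$$

Put $R_t=\mathsf R_t\mathcal E$ and $A_t=\mathsf A_t\mathcal E$. Let $\mathsf r_g$ be right translation by $g$. Let $Z(g)\in\mathfrak g$ be the left-invariant field whose value at $g$ is $\partial_t\delta_tg|_{t=1}$. It depends polynomially on $g$, and $Z(e)=0$. From the definitions,
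$$R_t\omega=\pi\int\varphi(g)\,\mathsf r_{\delta_tg}^*\,\iota\omega\,dg,\qquad A_t\omega=\pi\int\varphi(g)\,\mathsf r_{\delta_tg}^*\big(Z(\delta_tg)\,\lrcorner\,\iota\omega\big)\,dg.\tag{5.4}$$
Hence $R_t\omega\to\omega$ and $A_t\omega=O(t)$ as $t\to0$. This holds in distributions, and also locally uniformly if $\omega$ is smooth.

Suppose that the coefficients of $\omega$ are polynomials of degree $\le Q$. Then $\mathsf r_g^*(Z(g)\,\lrcorner\,\iota\omega)$ is a polynomial in $g$ that vanishes at $e$, and its degree is bounded in terms of $G$. Take $L$ to be this bound. Then $A_1\omega=0$ for all such $\omega$. Consequently, for general $\omega$ of finite mass,
$$X_I(A_t\omega)_a(x)=\sum_bt^{b-a-|I|-Q}\int\kappa_{Iab}^{x,t}\,d\omega_b,\tag{5.5}$$
where the kernels $\kappa_{Iab}\in C_c^\infty(B(e,1))$ are orthogonal to the polynomials of degree $\le Q$.

### 5.2. Proof of Theorem B

Take $\varepsilon=1$. For a closed $h$-form $\omega$ of finite mass, put
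$$K_0\omega=-\int_0^1A_t\omega\,\frac{dt}t,\qquad K_\infty\omega=-\int_1^\infty A_t\omega\,\frac{dt}t,\qquad K=K_0+K_\infty.$$
The first integral converges in distributions. The second converges uniformly, by (5.5) and $\sigma_+<Q$. By (5.2) and (5.3), $R_t\omega\to0$ uniformly as $t\to\infty$. By (5.1), $t\partial_tR_t\omega=d_cA_t\omega$. Integrating in $t$ gives $d_cK\omega=\omega$.

**(a)** By (5.5) and Lemma 2(ii),
$$|\nabla^j(A_t\omega)_a|\le Ct^{m-a-j-Q}\sum_bM_{Ct}(\nabla^{m-b}\omega_b).$$
Apply Proposition 4(iii) and Lemma 1.

**(b)** By (5.5),
$$|A_t\omega|\le Ct^{\sigma_--Q}\sum_bt^{b-m_0}M_t\omega_b\quad(t\le1),\qquad |X_IA_t\omega|\le C_It^{\sigma_+-Q}\sum_bt^{b-m}M_t\omega_b\quad(t\ge1).$$
If $\sigma_-\ge1$, Proposition 4(i) and Lemma 1 give $\|K_0\omega\|_{q(\sigma_-),1}\le C\|\omega\|_1$. With no assumption on $\sigma_-$, Proposition 4(ii) and Lemma 1 give
$$\|X_IK_\infty\omega\|_{q(\sigma_+),1}\le C_I\|\omega\|_1\qquad\text{for every word }I.\tag{5.6}$$

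**(c)** Let $\alpha$ be the given de Rham form, and put $\omega=\pi\alpha$. By (R3),
$$\alpha=d(H\alpha+\iota K_0\omega+\iota K_\infty\omega).$$
Let $W^{j,1}$ be the Sobolev space defined by a full left-invariant frame. Right translations by elements of a bounded set are uniformly bounded on it. So (5.4) gives $\|A_t\omega\|_{W^{j,1}}=O(t)$ for each $j$.

Thus all left-invariant derivatives of $H\alpha+\iota K_0\omega$ are integrable. By the local Sobolev embedding and left invariance they are also bounded, so they lie in $L^{q(\sigma_+),1}$. The term $\iota K_\infty\omega$ is covered by (5.6). ∎

## 6. Domains

Let $U\subset\Omega$ be open sets, with $U$ bounded. A *John contraction* of $U$ in $\Omega$ is a smooth map $F:G\times(0,1]\to G$, written $F(x,t)=x\,\delta_t\gamma(x,t)$, with the following properties.

- **(F1)** For every $j\ge0$, $|\gamma|_j$ is bounded. Here $\gamma$ is viewed as $\mathfrak g$-valued.
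- **(F2)** There is $0<c\le1$ such that $B(F(x,t),ct)\subset\Omega$ for all $x\in U$ and $t\le1$.
- **(F3)** The map $F(\cdot,1)$ is constant on $U$. On each compact subset of $U$, $F(x,t)=x$ for all small $t$.

**Lemma 5.** *A John contraction exists in both cases of Theorem C.*

*Proof.* **Case 2.** Take a smooth homotopy $F_0:\Omega\times[0,1]\to\Omega$ that is the identity for $t\le\frac12$ and is constant at $t=1$. Put $\gamma=\chi(x)\,\delta_{1/t}(x^{-1}F_0(x,t))$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ on $\overline U$. Then (F1) and (F2) follow from compactness, and (F3) is clear.

**Case 1.** We first show that for every $z\in\partial\Omega$ and $0<t\le1$ there is a point $y(z,t)$ with
$$\operatorname{dist}(z,y(z,t))\le Ct,\qquad B(y(z,t),ct)\subset\Omega.\tag{6.1}$$
Write $\Omega=\{f<0\}$, where $f$ is a $C^2$ defining function. For bounded $g=(g_1,g_2)\in\mathfrak g_1\oplus\mathfrak g_2$, Taylor's formula gives
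$$f(z\,\delta_tg)=t\langle v_1,g_1\rangle+t^2\langle v_2,g_2\rangle+O(t^2|g_1|^2+t^4|g_2|^2).$$
Here the norms are Euclidean, and $|v_1|+|v_2|\ge c_0>0$ uniformly in $z$. Choose $e_i$ with $|e_i|\le1$ and $\langle v_i,e_i\rangle=-|v_i|$. If $t\le\kappa$, $|g_1-\kappa e_1|<\kappa/2$ and $|g_2-e_2|<1/2$, then
$$f(z\,\delta_tg)\le t^2(-c_0/2+C\kappa^2).$$
This is negative for a small fixed $\kappa$. The set of these $g$ contains a ball of uniform radius centered at $(\kappa e_1,e_2)$. This proves (6.1) for $t\le\kappa$. For $\kappa<t\le1$, use $y(z,\kappa)$ and decrease $c$.

Next choose a smooth partition of unity $(\chi_i)$ on $S$ whose supports lie in sets
$$B(x_i,t_i)\times(t_i/2,2t_i)$$
of bounded overlap, with $|\chi_i|_j$ bounded uniformly in $i$ for each $j$. These sets are left translates of one neighborhood of $o$, so such a partition is obtained from a sufficiently fine net for a left-invariant metric on $S$.

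Fix $y_*\in\Omega$. For the indices with $t_i<2$, define $F_i:G\to G$ as follows.

- If $t_i>\frac12$ and $B(x_i,t_i)$ meets $\Omega$, let $F_i\equiv y_*$.
- If $t_i\le\frac12$ and $B(x_i,3t_i)$ contains a point $z_i\in\partial\Omega$, let $F_i\equiv y(z_i,t_i)$.
- Otherwise, let $F_i(x)=x$.

Put $F(x,t)=\sum_i\chi_i(x,t)F_i(x)$ in exponential coordinates. Property (F3) follows from the three cases.

In step at most $2$, left and right translations are affine maps. Hence $\gamma=\sum\chi_i\gamma_i$, where either $\gamma_i=0$, or $\gamma_i(s)=s^{-1}(y_i)$ with $y_i$ the constant value of $F_i$. In the latter case $\gamma_i$ is uniformly bounded on $\operatorname{supp}\chi_i$. The identity $\gamma_i(ss')=s'^{-1}(\gamma_i(s))$ then bounds all its jets there. This proves (F1).

Finally, let $x\in\Omega$ and $\chi_i(x,t)\ne0$. We claim that $B(F_i(x),ct)\subset\Omega$ for a uniform $c$. This is clear in the first two cases. In the third, the connected set $B(x_i,3t_i)$ meets $\Omega$ but not $\partial\Omega$, and it contains $B(x,t)$. So for $g\in B(e,ct)$, convexity gives
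$$F(x,t)\,g=\sum_i\chi_i(x,t)\,\big(F_i(x)\,g\big)\in\Omega.$$
This proves (F2). ∎

### Proof of Theorem C

Let $F$ be a John contraction, and take $\varepsilon=c/5$ in §5.1. Put $\hat F(x,t)=(F(x,t),t)$. In the group $S$, this reads $\hat F(s)=s\cdot(\gamma(s),1)$. The map
$$L_{\hat F(s)}^{-1}\circ\hat F\circ L_s:\ s'\mapsto(\gamma(s),1)^{-1}\,s'\,(\gamma(ss'),1)$$
fixes $o$. By (F1), its jets at $o$ are bounded uniformly in $s$. Therefore $|\hat F^*\Xi|_j(s)\le C_j|\Xi|_j(\hat F(s))$ for every form $\Xi$.

Define $R_t^F=\mathsf R_t\hat F^*\mathcal E$ and $A_t^F=\mathsf A_t\hat F^*\mathcal E$. These operators have smooth kernels. By (5.2) and (5.3), for forms of finite mass of any degree and all $x\in G$,
$$|X_I(A_t^F\omega)_a(x)|\le C_I\sum_bt^{b-a-|I|-Q}M_{\varepsilon t}\omega_b(F(x,t)).\tag{6.2}$$

By (F2), the restrictions of $R_t^F\omega$ and $A_t^F\omega$ to $U$ depend only on $\omega|_\Omega$. By (F3), $R_1^F=0$ on $U$ in positive degree. Also $R_\tau^F\omega=R_\tau\omega$ on any open $U'\Subset U$ once $\tau$ is small. So, in positive degree, (5.1) gives
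$$R_\tau^F\omega=-\int_\tau^1\big(d_cA_t^F\omega+A_t^Fd_c\omega\big)\frac{dt}t\quad\text{on }U,\tag{6.3}$$
and the left side tends to $\omega$ as $\tau\to0$.

**The primitive on $U$.** Let $\omega$ be closed and of finite mass on $\Omega$. Let $u_t$ be the family in Proposition 4(i). Fix $x\in U$ and put $r=\varepsilon t$. Every $y\in B(F(x,t),r)$ lies in $\Omega_{2r}\cap B(x,Ct)$, and satisfies
$$M_r\omega_b(F(x,t))\le2M_{2r}\omega_b(y).$$
Averaging over these $y$ in (6.2) gives
$$|A_t^F\omega(x)|\le Ct^{\sigma_--Q}\,\frac1{|B(x,Ct)|}\int_{B(x,Ct)}u_{2\varepsilon t}(y)\,dy.$$
Averaging over balls does not increase $L^p$ norms. By Proposition 4(i) and Lemma 1, the integral $\phi=-\int_0^1A_t^F\omega\,dt/t$ converges in $L^{q(\sigma_-),1}(U)$, with norm at most $C\|\omega\|_1$. Letting $\tau\to0$ in (6.3) gives $d_c\phi=\omega$ on $U$.

**The compactly supported primitive.** Let $\omega$ have compact support in $U$. It is then closed on $G$. Define smooth Rumin $(h-1)$-forms $\phi_t$ by transposition:
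$$\int\phi_t\wedge\beta=\int\omega\wedge A_t^F\beta\qquad\text{for all Rumin test forms $\beta$ of degree }N-h+1.$$

Apply (6.2), with $|I|\le1$, to a Dirac mass at $y$ of weight $Q-a$. Consider the block of the kernel of $A_t^F$ from weight $Q-a$ to weight $Q-b$, as a function of $x$. It is bounded by $Ct^{b-a-Q}$ and has Lipschitz constant at most $Ct^{b-a-Q-1}$. It vanishes unless $y\in B(F(x,t),\varepsilon t)$, and hence unless $x\in B(y,Ct)$. Therefore
$$|\phi_t(y)|\le Ct^{\sigma_--Q}\sum_bt^{b-m_0}M_{Ct}\omega_b(y).$$
By Proposition 4(i) on $G$ and Lemma 1, the form $\phi=\int_0^1\phi_t\,dt/t$ satisfies $\|\phi\|_{q(\sigma_-),1}\le C\|\omega\|_1$.

The form $\phi$ vanishes outside the union of the balls $B(F(x,t),\varepsilon t)$ with $x\in\operatorname{supp}\omega$ and $0<t\le1$. This union is relatively compact in $\Omega$: use (F3) for small $t$, and (F2) for the other $t$.

Let $\psi$ be a Rumin test form of degree $N-h\ge1$. Apply (6.3) to $\psi$ and pair with $\omega$. Since $\omega$ is closed and compactly supported, the term containing $d_cA_t^F\psi$ vanishes. Letting $\tau\to0$ gives
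$$\int\omega\wedge\psi=-\int\phi\wedge d_c\psi.$$
By (R2), one of $\pm\phi$ is a primitive of $\omega$ on $G$.

**The $L^p$ bounds.** We have $M_t\omega_b(x)\le|\omega|(B(x,t))$. So both primitives satisfy
$$|\phi(x)|\le C\int_\Omega\operatorname{dist}(x,y)^{\sigma_--Q}\,d|\omega|(y).$$
For $1<p<Q/\sigma_-$, this fractional integral maps $L^p$ to $L^{pQ/(Q-p\sigma_-)}$ [F, Proposition 1.11]. ∎

## 7. Proof of Theorem A

On $\mathbb H^n$, we have $W_h=\{h\}$ for $h\le n$ and $W_h=\{h+1\}$ for $h>n$. Write $W_{h-1}=\{a\}$ and $W_h=\{b\}$. Then $\sigma_\pm=b-a$ and $q=q(b-a)$. Theorem B(a) gives the inequality on $\mathbb H^n$.

The unit Korányi ball $\{|z|^4+t^2<1\}$ is convex and has smooth boundary. So Theorem C gives both assertions on it. Under $\delta_R^*$, both $\|\omega\|_1$ and $\|\phi\|_{q,1}$ are multiplied by $R^{b-Q}$. Hence the same constant works on all Korányi balls. For a compactly supported form on $\mathbb H^n$, use a ball containing its support.

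It remains to prove optimality. Let $Y$ be a rearrangement-invariant Banach function space. Suppose that every closed test form of degree $h$ has a primitive with $\|\phi\|_Y\le C\|\omega\|_1$. Fix an exact test form $\omega\ne0$ and a test form $\psi$ with $\int\omega\wedge\psi=1$. Let $\omega_t,\psi_t$ be their pullbacks by $\delta_{1/t}$. Then
$$\|\omega_t\|_1=Ct^{Q-b},\qquad|d_c\psi_t|\le Ct^{a-Q}\mathbf 1_B,\qquad\text{where }B=B(e,Ct).$$
Let $\phi$ be the primitive of $\omega_t$ given by the hypothesis, and let $Y'$ be the associate space of $Y$. Then
$$1=\Big|\int\phi\wedge d_c\psi_t\Big|\le Ct^{a-b}\|\mathbf 1_B\|_{Y'}.$$
Since $\|\mathbf 1_B\|_Y\|\mathbf 1_B\|_{Y'}=|B|$ [BS, Chapter 2, §5], we get $\|\mathbf 1_B\|_Y\le C|B|^{1/q}$. By rearrangement invariance, the same bound holds for every set of finite measure. The layer-cake formula now gives $\|u\|_Y\le C\|u\|_{q,1}$ for all $u$. Thus $L^{q,1}\subset Y$. ∎
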